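\documentclass{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\title[Characterizing minimal atomic complexes]
{A short proof of the characterization of minimal atomic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and May showed that three properties of a $p$-local space or spectrum of
finite type coincide: it is irreducible, it is minimal atomic, and it has no mod
$p$ detectable homotopy. We prove this in about a page. A single induction with
the relative Hurewicz theorem handles monomorphisms and self-maps at once. It
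replaces both of the skeletal comparison arguments on which the original proof
rests, and it makes minimal cell structures unnecessary.
\end{abstract}

\maketitle

\section*{Introduction}

A $p$-local complex with one bottom cell is atomic if one can tell whether a
self-map is an equivalence by looking at the lowest homotopy group. A complex is
irreducible if, roughly, no other complex maps to it so as to pick out a proper
part of its homotopy. Baker and May \cite[1.3]{BM} proved that the irreducible
complexes are the minimal ones among the atomic complexes, and that they can be
recognized by the vanishing of the mod $p$ Hurewicz homomorphism above the bottom
degree.

Their proof runs through the nuclear complexes of Priddy \cite{Priddy} and of Hu,
Kriz and May \cite{HKM}. Besides the construction of nuclear cores
\cite[1.6]{HKM}, it has three substantial steps. An induction over skeleta shows
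that nuclear complexes are atomic \cite[1.5]{HKM}. A second such induction shows
that monomorphisms between nuclear complexes are equivalences \cite[\S3]{BM}.
Finally, minimal cell structures in the sense of Cooke are constructed
\cite[\S5]{BM}, in order to pass from the Hurewicz condition back to a nuclear
complex. Baker, Gilmour and Reinhard \cite[\S3]{BGR} follow the same method for
commutative $S$-algebras.

We replace these three steps by Theorem \ref{thm:rigid}, whose proof takes a few
lines and does not mention cells. Monomorphisms and self-maps have a property in
common: in any degree in which they are surjective on homotopy, they are also
injective. When the target has no mod $p$ detectable homotopy, this property lets
us raise the connectivity of the map indefinitely. Thus the Hurewicz condition
gives atomicity and irreducibility by one and the same argument. The converse
implications follow on applying this to a core.

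The ingredients have earlier sources. The construction in Section \ref{sec:core}
is that of \cite[1.6]{HKM}, and the calculation of its Hurewicz homomorphism is an
observation of Priddy; see \cite[4.1]{BM}. Both are proved in full below. Two
further attributions are from memory. The fact that surjective endomorphisms of
finitely generated modules are injective is already used within the skeletal
induction of \cite[1.5]{HKM}. Also, the journal version \cite{BM2} of \cite{BM},
which we have not had at hand, compares irreducibility with the Hurewicz condition
directly, using the cofiber of a monomorphism in one direction and the fiber of a
map to an Eilenberg--Mac\,Lane object in the other. We therefore claim no novelty
for the monomorphism case of Theorem \ref{thm:rigid}. As we recall it, that version
still relies on the skeletal induction of \cite{HKM} to bring in atomicity. Our
contribution is to treat self-maps along with monomorphisms, after which neither
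that induction nor the fiber argument is needed.

\section{Definitions and statements of results}

The setting is that of \cite{BM}. Fix a prime $p$. All spaces, spectra, spheres
and cells are $p$-local. A \emph{complex} is a noncontractible, simply connected
based CW space, or a noncontractible, bounded below CW spectrum, with finitely many
cells in each dimension. The arguments are the same in the two cases. The
\emph{Hurewicz dimension} of a complex $Y$ is the least $n_0$ with
$\pi_{n_0}(Y)\neq0$, and $Y$ is taken to have no cells below that dimension apart
from the base point. We call $Y$ a \emph{Hurewicz complex} if $\pi_{n_0}(Y)$ is a
cyclic $\Zp$-module. The $n$-skeleton of $Y$ is written $Y_n$, and
$h\colon\pi_n(Y)\to H_n(Y;\F)$ is the mod $p$ Hurewicz homomorphism.

\begin{defn}[{\cite[1.1]{BM}}]
Let $Y$ be a complex of Hurewicz dimension $n_0$.
\begin{enumerate}
\item[(i)] A \emph{monomorphism} into $Y$ is a map from a complex of the same
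Hurewicz dimension that is injective on every homotopy group and on
$\pi_{n_0}\otimes\F$.
\item[(ii)] We call $Y$ \emph{irreducible} when the only monomorphisms into it
are equivalences.
\item[(iii)] We call $Y$ \emph{atomic} when it is a Hurewicz complex and all of
its self-maps that are bijective on $\pi_{n_0}$ are equivalences.
\item[(iv)] We call $Y$ \emph{minimal atomic} when it is atomic and all
monomorphisms into it with atomic source are equivalences.
\item[(v)] We say that $Y$ has \emph{no mod $p$ detectable homotopy} when it is a
Hurewicz complex and $h$ vanishes on $\pi_n(Y)$ for every $n>n_0$.
\end{enumerate}
\end{defn}

\begin{rem}
In \cite{BM}, a Hurewicz complex is one with a single $n_0$-cell. Up to
equivalence this is our condition, and the theorem below must be read up to
equivalence, since wedging on a disk adds an $n_0$-cell without affecting
irreducibility. Nothing changes if the atomic sources in (iv) are required to have
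a single bottom cell, because the one we construct does.
\end{rem}

\begin{thm}[Baker--May]\label{thm:main}
For a complex $Y$, each of the following statements implies the other two.
\begin{enumerate}
\item[(i)] $Y$ is irreducible.
\item[(ii)] $Y$ is minimal atomic.
\item[(iii)] $Y$ has no mod $p$ detectable homotopy.
\end{enumerate}
\end{thm}

We deduce this from two results, which are proved independently of each other in
Sections \ref{sec:rigid} and \ref{sec:core}.

\begin{thm}\label{thm:rigid}
Let $f\colon X\to Y$ be a map between complexes of Hurewicz dimension $n_0$ that
is surjective on $\pi_{n_0}$, and let $Y$ have no mod $p$ detectable homotopy. If
$f$ is either a monomorphism or a self-map, then $f$ is an equivalence.
\end{thm}

\begin{thm}\label{thm:core}
Every complex $Y$ receives a monomorphism $f\colon X\to Y$ from a complex $X$
with no mod $p$ detectable homotopy.
\end{thm}

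\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (iii). By Theorem \ref{thm:rigid}, $Y$ is atomic. If $f\colon X\to Y$ is a
monomorphism, then, since $\pi_{n_0}(X)\otimes\F\neq0$, the image of $f_*$ in
$\pi_{n_0}(Y)$ contains an element not divisible by $p$. Such an element generates
this cyclic module, so $f$ is an equivalence by Theorem \ref{thm:rigid}. This
proves (i) and (ii).

Assume (i) or (ii), and take $f\colon X\to Y$ as in Theorem \ref{thm:core}. By
Theorem \ref{thm:rigid}, $X$ is atomic. Under either assumption $f$ is therefore
an equivalence, and $Y$ inherits (iii) from $X$.
\end{proof}

Only textbook facts will be used. The homotopy groups of a complex are finitely
generated $\Zp$-modules (Serre). Such a module $M$ is zero if $M=pM$ (Nakayama),
and its surjective endomorphisms are injective. A map of complexes that is
bijective on homotopy groups is an equivalence (Whitehead), and
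$\pi_n(X_n)\to\pi_n(X)$ is always surjective. Lastly, let $(B,A)$ be an
$(n-1)$-connected pair of complexes, with $n\geqslant3$ in the case of spaces.
The relative Hurewicz and universal coefficient theorems give
$\pi_n(B,A)\cong H_n(B,A;\Zp)$ and $\pi_n(B,A)\otimes\F\cong H_n(B,A;\F)$. Thus
there is a commutative diagram
\begin{equation}\label{square}
\begin{CD}
\pi_n(B) @>{j}>> \pi_n(B,A) @>{\partial}>> \pi_{n-1}(A) @>>> \pi_{n-1}(B)\\
@V{h}VV @VVV\\
H_n(B;\F) @>>> H_n(B,A;\F)
\end{CD}
\end{equation}
in which the top row is exact and the right vertical arrow has kernel
$p\,\pi_n(B,A)$.

\section{The proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

Under either hypothesis, $f_*\colon\pi_m(X)\to\pi_m(Y)$ is injective whenever it
is surjective. For a monomorphism this is trivial, and for a self-map it follows
from finite generation.

Replace the target by the mapping cylinder, so that $f$ is an inclusion. The pair
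$(Y,X)$ is $n_0$-connected. Suppose that it is $(n-1)$-connected for some $n>n_0$,
and consider \eqref{square} for this pair. The map $f_*$ is surjective on
$\pi_{n-1}$, hence injective there, and so $j$ is surjective. Since $h=0$, the
image of $j$ lies in $p\,\pi_n(Y,X)$. Therefore
\[
\pi_n(Y,X)=p\,\pi_n(Y,X).
\]
As a quotient of $\pi_n(Y)$, this module is finitely generated, so it is zero. By
induction all the relative homotopy groups vanish, and $f$ is an equivalence.
\qed

\section{The proof of Theorem \ref{thm:core}}\label{sec:core}

Let $n_0$ be the Hurewicz dimension of $Y$, and choose $y\in\pi_{n_0}(Y)$ not
divisible by $p$. Put $X_{n_0}=S^{n_0}$ and let $f\colon X_{n_0}\to Y$ represent
$y$. Given $f\colon X_{n-1}\to Y$, where $n>n_0$, choose generators
$k_1,\dots,k_r$ of the finitely generated module
\[
\ker\bigl(f_*\colon\pi_{n-1}(X_{n-1})\to\pi_{n-1}(Y)\bigr),
\]
with $r$ as small as possible. Form $X_n$ by attaching an $n$-cell along each
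$k_i$, and extend $f$ over these cells by null homotopies. Let $X$ be the union of
the $X_n$.

Every element of $\pi_n(X)$ comes from $\pi_n(X_n)$, and an element of
$\pi_n(X_n)$ that dies in $Y$ dies in $X_{n+1}$. Hence $f\colon X\to Y$ is
injective on homotopy groups. The module $\pi_{n_0}(X)$ is generated by the bottom
cell, whose image $y$ is nonzero mod $p$. So $X$ is a Hurewicz complex of Hurewicz
dimension $n_0$, and $f$ is a monomorphism.

Now fix $n>n_0$. The attaching maps $k_i\in\pi_{n-1}(X_{n-1})$ of the $n$-cells
satisfy
\begin{equation}\label{nuclear}
\textstyle\sum_i a_ik_i=0 \text{ with } a_i\in\Zp
\quad\Longrightarrow\quad p\mid a_i \text{ for all } i,
\end{equation}
because a generator with a unit coefficient could have been omitted. Consider
\eqref{square} for the pair $(X_n,X_{n-1})$. The module $\pi_n(X_n,X_{n-1})$ is
free on the classes $e_i$ of the $n$-cells, and $\partial e_i=k_i$. For
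$x\in\pi_n(X_n)$ we have $\partial j(x)=0$, so $j(x)$ is divisible by $p$, by
\eqref{nuclear}. The bottom arrow of \eqref{square} is injective, since
$H_n(X_{n-1};\F)=0$, and it follows that $h(x)=0$. As $\pi_n(X_n)\to\pi_n(X)$ is
surjective, $h$ vanishes on $\pi_n(X)$ by naturality.
\qed

\medskip

This completes the proof of Theorem \ref{thm:main}. The cellular form of the
characterization needs no further work. A complex with a single bottom cell is
called \emph{nuclear} if \eqref{nuclear} holds for every $n>n_0$. We recover the
following result of \cite{BM}, which contains \cite[1.5]{HKM} and the conjecture
\cite[1.12]{HKM}.

\begin{cor}
A complex is minimal atomic if and only if it is equivalent to a nuclear complex.
\end{cor}

\begin{proof}
The calculation of $h$ above used only \eqref{nuclear}. Thus a nuclear complex has
no mod $p$ detectable homotopy, and Theorem \ref{thm:main} applies. Conversely,
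the complex $X$ constructed above is nuclear, and $f\colon X\to Y$ is an
equivalence when $Y$ is minimal atomic.
\end{proof}

\end{document}
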